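\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}

\title{Goldbach Partitions in Short Intervals and Large Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under the Generalized Riemann Hypothesis we show that the Goldbach partitions of $n$ have level of distribution $X^{1/100}$ for almost all even $n\in[X-H,X]$, as soon as $H$ exceeds a fixed power of $\log X$. It follows that almost all $n\equiv 4 \bmod 6$ in every such interval are sums of two almost twin primes. Moreover, all but an arbitrarily small proportion of the even $n$ are sums of two primes that lie in bounded clusters of primes. The step that frees the level from the length of the interval is unconditional. It counts four-cycles in a graph defined by the determinant.
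\end{abstract}
\maketitle

\section{Introduction}
Goldbach's conjecture asks for one solution of $n=p_1+p_2$ for each even $n>2$, but much more should be true. The primes $p_1$ that occur are expected to be well distributed in residue classes, and for large $n$ it should be possible to take both summands to be twin primes. One approximates such statements by proving them for almost all $n\in[X-H,X]$, with $H$ as small as possible.

For the existence of a solution, Harman \cite[Chapter 10]{harman} reached $H=X^{11/180+\epsilon}$ and Grimmelt \cite{grimmelt} reached $H=X^{7/120+\epsilon}$. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), Kaczorowski, Perelli, and Pintz \cite{kpp} only need $H/(\log X)^6\to\infty$. Pintz \cite{pintz} obtains a positive proportion of the even numbers when $H$ is a large multiple of $(\log X)^2$. A formally verified proof of GRH was announced in November 2026, see \cite{rh}, and \cite{pintz} regards these results as unconditional. We keep GRH as a stated hypothesis. Granting that proof, our theorems are unconditional too.

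The finer statements have been studied in long intervals. Akeno \cite{akeno} showed that the primes $p$ with $n-p$ prime have level of distribution $n^{1/6-\epsilon}$ for almost all even $n\leq X$. Tolev \cite{tolev} showed that almost all $n\equiv4 \bmod 6$ up to $X$ are sums of two primes for which $p_1+2$ and $p_2+2$ have boundedly many prime factors. The bounds were later lowered by Matom\"aki \cite{matomaki} and by Grimmelt and Ter\"av\"ainen \cite{gt}. To our knowledge, nothing of either kind was known for $H=X^{o(1)}$, even under GRH.

For even $n$ put
\begin{align*}
\mathfrak{S}(n)&=\prod_{p|n}\frac{p}{p-1}\prod_{p\nmid n}\Bigl(1-\frac1{(p-1)^2}\Bigr),\\
E(n;d,a)&=\sum_{\substack{x+y=n\\ x\equiv a\,(d)}}\Lambda(x)\Lambda(y)-1_{(a(n-a),d)=1}\frac{\mathfrak{S}(dn)\,n}{\varphi(d)},\\
\mathcal{E}(n)&=\sum_{d\leq X^{1/100}}\max_{a}|E(n;d,a)|.
\end{align*}
Our main result is a Bombieri--Vinogradov theorem whose level does not depend on $H$.

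\begin{theorem}\label{MT}
Assume GRH. There are absolute constants $\delta,C>0$ such that for $2\leq H\leq X/2$
\begin{align*}
\sum_{\substack{n\in[X-H,X]\\ 2|n}}\mathcal{E}(n)\ll XH^{1-\delta}(\log X)^{C}.
\end{align*}
\end{theorem}

\subsection*{Applications}
Theorem \ref{MT} allows us to sieve both summands at once.

\begin{theorem}\label{twin}
Assume GRH. There are absolute constants $\delta,C>0$ such that for $2\le H\le X/2$ all but $O(H^{1-\delta}(\log X)^C)$ integers $n\equiv 4\bmod 6$ in $[X-H,X]$ can be written as $n=p_1+p_2$, where $p_1+2$ and $p_2+2$ have at most $500$ prime factors each.
\end{theorem}

Call a prime $p$ \emph{$(m,B)$-clustered} if $[p-B,p+B]$ contains at least $m$ primes. Matom\"aki and Shao \cite{ms} proved the three primes theorem for primes of this kind.

\begin{theorem}\label{cluster}
Assume GRH. For every $m\geq2$ and $\eta>0$ there are $A$ and $B$ such that, for large $X$ and $(\log X)^A\leq H\leq X/2$, all but at most $\eta H$ even integers in $[X-H,X]$ are sums of two $(m,B)$-clustered primes.
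\end{theorem}

We have not optimized the constants. Our power of $\log X$ is much larger than $6$, so for the mere existence of a Goldbach partition we do not shorten the interval of \cite{kpp}.

\subsection*{Circle Method and Large Moduli}
In short intervals the circle method rests on a bound for
\begin{align}\label{local}
\sup_\theta\int_{-1/H}^{1/H}|\hat f(\theta+\xi)|^2d\xi,\qquad \hat f(\theta)=\sum_y f(y)e(\theta y),
\end{align}
where $f$ is the difference between $\Lambda$ and a model, see \cite{mrt} and \cite{grimmelt}. By Parseval's identity, \eqref{local} is at least of size $\|f\|_2^2/H$. So the saving is at most a power of $H$, while restricting to a class modulo $d$ costs a power of $d$. Treating the moduli one at a time therefore confines them to a power of $H$. For polylogarithmic $H$ this is far too little for Theorems \ref{twin} and \ref{cluster}.

We use \eqref{local} only for moduli up to $H^{1/10}$. After an application of Cauchy's inequality, the others lead to sums
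\begin{align}\label{weighted}
\sum_{0<|h|\leq H}\sum_y f(y)f(y+h)W_h(y),
\end{align}
where $W_h$ is a sum of many periodic functions of mean zero.

\subsection*{Four-Cycles}
Suppose that $f(y)=\sum_{m_1m_2=y}\alpha(m_1)\beta(m_2)$. In \eqref{weighted} write $y=m_1m_2$ and $y+h=m_1'm_2'$, and pair the variables crosswise:
\begin{align*}
u=(m_1,m_2'),\qquad v=(m_1',m_2).
\end{align*}
The coefficients split into a function of $u$ times a function of $v$, and $h=\det(v,u)$. So \eqref{weighted} is a bilinear form on the graph that joins two lattice points when their determinant is at most $H$.

This graph has about $X$ vertices and degree only about $H$. However, adjacent vectors have nearly the same slope, so it consists of dense pieces with $O(H)$ vertices. On a dense graph, bilinear forms are controlled by four-cycles. Our four-cycles fall into $H^{O(1)}$ orbits of $\SL_2(\Z)$, and the matrices that occur have entries as large as a power of $X$. By Weil's bound they equidistribute to moduli as large as a power of $X$. This is why the level is governed by $X$ and not by $H$.

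The individual devices are not new. Crosswise pairing after Cauchy's inequality is used to bound random tensors, see Barak and Moitra \cite{bm}. Four-cycles as a test for quasirandomness appear in Chung, Graham, and Wilson \cite{cgw}. Determinant equations with periodic weights are counted, more precisely than we need, by Grimmelt and Merikoski \cite{gm}.

\subsection*{Choice of Model}
As in \cite{grimmelt}, we replace one of the primes by a model in physical space. For us the model has to leave a bilinear remainder, so we take the Type I part of Vaughan's identity. Write $\star$ for Dirichlet convolution and put $U=X^{1/5}$. Then
\begin{align}\label{vaughan}
\Lambda=\Lambda^\sharp+(\mu_{>U}\star1)\star\Lambda_{>U},\qquad
\Lambda^\sharp=\Lambda_{\leq U}+\mu_{\leq U}\star\log-\mu_{\leq U}\star\Lambda_{\leq U}\star1 .
\end{align}

\subsection*{Structure}
Section 2 reduces the problem to sums like \eqref{weighted}. Section 3 contains two lemmas on $\SL_2$, which we use in section 4 for the large moduli. These three sections are unconditional. Section 5 treats the small moduli under GRH. We prove Theorem \ref{MT} in section 6 and the applications in section 7.

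Throughout, $X$ is large, $\cL=\log X$, $D=X^{1/100}$, and $\tau$ is the divisor function. In sections 2 to 5 we assume
\begin{align*}
2\leq H\leq X^{\delta_0},\qquad Q=H^{1/1000},\qquad R=H^{1/10},
\end{align*}
where $\delta_0\leq 1/100$ is a small absolute constant. Exponents $O(1)$ are absolute.

\section{Dispersion in Short Intervals}
For a residue class $s$ modulo $r$ we define
\begin{align*}
w_{r,s}(y)=\prod_{p^j\|r}\bigl(1_{y\equiv s\,(p^j)}-p^{-j}\bigr),
\end{align*}
so that
\begin{align}\label{expand}
1_{y\equiv s\,(\ell)}=\sum_{\substack{r|\ell\\ (r,\ell/r)=1}}\frac r\ell\, w_{r,s}(y).
\end{align}
We call $(r,s)$ \emph{regular for $h$} if the squarefull part of $r$ and the greatest common divisor $(s(s+h),r)$ are both at most $Q$. This property passes to divisors of $r$. Put
\begin{align*}
C_h(f;r)=\max_s\Bigl|\sum_y f(y)f(y+h)w_{r,s}(y)\Bigr|,
\end{align*}
where the maximum is over those $s$ for which $(r,s)$ is regular for $h$, and is $0$ if there are none.

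\begin{prop}[Dispersion]\label{disp}
Let $F$ be supported on $[1,X]$ with $|F|\leq\cL$. Let $f$ be real and supported on $[1,4X]$ with $f(y)\ll\tau(y)\cL$. For an interval $I$ of length $H$ put
\begin{align*}
S=\sum_{n\in I}\sum_{d\leq D}\max_{(b,d)=1}\Bigl|\sum_{y\equiv b\,(d)}F(n-y)f(y)\Bigr|.
\end{align*}
Then
\begin{align*}
S^2\ll \cL^{O(1)}\Bigl(X^2H^2Q^{-1/4}+XHQ\sum_{0<|h|\leq H}\sum_{r\leq D^2}C_h(f;r)\Bigr).
\end{align*}
\end{prop}

\begin{proof}
Let $b(n,d)$ attain the maximum, and replace the absolute values by signs. We substitute $x=n-y$, move the sum over $x$ outside, and apply Cauchy's inequality. Writing $h=n'-n$, $b=b(n,d)$, and $b'=b(n',d')$, we get
\begin{align}\label{cauchy}
S^2\leq X\cL^2\sum_{n,n'\in I}\sum_{d,d'\leq D}\Bigl|\sum_{\substack{y\equiv b\,(d)\\ y+h\equiv b'\,(d')}}f(y)f(y+h)\Bigr|.
\end{align}
If the two congruences are compatible, they define one class $s$ modulo $\ell=[d,d']$. Each $\ell$ comes from at most $\tau(\ell)^2$ pairs $d,d'$. By Shiu's theorem \cite{shiu}, applied after dividing by $(s,\ell)$,
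\begin{align*}
\sum_{\substack{y\leq 4X\\ y\equiv s\,(\ell)}}\tau(y)^2\ll \frac{X\tau(\ell)^3\cL^3}{\ell}\qquad(\ell\leq D^2,\ s\text{ arbitrary}).
\end{align*}
So the inner sum in \eqref{cauchy} is always $O(X\tau(\ell)^3\cL^5/\ell)$. We use this to discard three kinds of terms.
\begin{itemize}
\item The terms with $h=0$ sum to $O(XH\cL^{O(1)})$.
\item For fixed $n$ and $d$, the number of $n'\in I$ with $(b+h,d)>Q^{1/2}$ is at most
\begin{align*}
\sum_{g|d,\ g>Q^{1/2}}(H/g+1)\ll\tau(d)HQ^{-1/2}.
\end{align*}
These terms, and by symmetry those with $(b'-h,d')>Q^{1/2}$, sum to $O(XH^2Q^{-1/2}\cL^{O(1)})$.
\item By Rankin's trick, the terms in which $\tau(\ell)>Q^{1/2}$ or the squarefull part of $\ell$ exceeds $Q$ sum to $O(XH^2Q^{-1/4}\cL^{O(1)})$.
\end{itemize}
Since $(b,d)=(b',d')=1$, we have $(s,\ell)=(b'-h,d')$ and $(s+h,\ell)=(b+h,d)$. So in the remaining terms $(\ell,s)$ is regular for $h$, and $\tau(\ell)^2\leq Q$. Each $h$ arises from $O(H)$ pairs $n,n'$. We conclude by inserting \eqref{expand} and using $\sum_{\ell\leq D^2,\,r|\ell}r/\ell\ll\cL$.
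\end{proof}

\section{Matrices in Residue Classes}
In this section $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The first lemma is a standard consequence of Weil's bound for Kloosterman sums. We include the proof to make the dependence on $q$ explicit.

\begin{lemma}\label{equi}
Let $1\leq M_2\leq M_1\leq X$ and $q\leq X$. Let $\phi:\SL_2(\Z/q\Z)\to[-1,1]$ have mean $\E\phi$. Let $G(a,c,d)$ be smooth and supported on
\begin{align*}
|a|\leq 4M_1,\qquad M_2/(2H)\leq c\leq 4M_2,\qquad |d|\leq 4M_2 .
\end{align*}
Assume that $G(M_1\,\cdot,M_2\,\cdot,M_2\,\cdot)$ and its partial derivatives of order at most $4$ are $O(H^{O(1)})$. Then
\begin{align*}
\sum_{\gamma\in\SL_2(\Z)}G(a,c,d)\bigl(\phi(\gamma)-\E\phi\bigr)\ll_\epsilon H^{O(1)}X^\epsilon q\,\bigl(M_1+M_1^{1/2}M_2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\E\phi=0$. Fix $c$ and write $c=c_1c_2$ with $c_1|q^\infty$ and $(c_2,q)=1$. Let $\Theta(a,d)=\phi(\gamma)$ if $b=(ad-1)/c$ is an integer, and $\Theta(a,d)=0$ otherwise. Then
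\begin{align*}
\Theta(a,d)=\Theta_1(a,d)\,1_{ad\equiv1\,(c_2)},
\end{align*}
where $\Theta_1$ is supported on $ad\equiv 1\ (c_1)$ and is there the value of $\phi$ with $b\equiv\overline{c_2}(ad-1)/c_1$ modulo $q$. In both variables $\Theta_1$ has period $c_1q$ and $\Theta$ has period $cq$.

We normalize Fourier coefficients as averages over a period. The support of $\Theta_1$ has density at most $1/c_1$, so $|\hat\Theta_1|\leq1/c_1$ and $\sum|\hat\Theta_1|^2\leq 1/c_1$. By the Chinese remainder theorem, Weil's bound \cite[Corollary 11.12]{ik}, and the bound for Ramanujan sums,
\begin{align*}
|\hat\Theta(k,l)|\leq|\hat\Theta_1(\overline{c_2}k,\overline{c_2}l)|\,\frac{\tau(c_2)(k,c_2)^{1/2}}{c_2^{3/2}},\qquad |\hat\Theta(0,l)|\leq\frac{(l,c_2)}{c_1c_2^2}.
\end{align*}
Poisson summation gives
\begin{align*}
\sum_{a,d}G(a,c,d)\Theta(a,d)=\sum_{k,l\in\Z}\hat\Theta(k,l)\iint G(a,c,d)\,e\Bigl(\frac{ka+ld}{cq}\Bigr)\mathrm{d}a\,\mathrm{d}d .
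\end{align*}
By partial integration the integral is $\ll H^{O(1)}M_1M_2\,\varpi(k,l)$, where
\begin{align*}
\varpi(k,l)=\Bigl(1+\frac{|k|M_1}{qM_2}\Bigr)^{-2}\Bigl(1+\frac{|l|}q\Bigr)^{-2}.
\end{align*}
The sum of $\varpi$ over any pair of classes modulo $c_1q$ is $O(1)$, and
\begin{align*}
\sum_{k\neq0}\sum_l(k,c_2)\varpi(k,l)\ll\tau(c)q^2M_2/M_1,\qquad \sum_{l\neq0}(l,c_2)\varpi(0,l)\ll\tau(c)q .
\end{align*}
By Cauchy's inequality the terms with $k\neq0$ contribute $\ll H^{O(1)}\tau(c)^2c_1qM_1^{1/2}$. Those with $k=0\neq l$ contribute $\ll H^{O(1)}\tau(c)c_1qM_1/M_2$. As $c_1$ takes $O(X^\epsilon)$ values, we have $\sum_{c\leq4M_2}c_1\ll M_2X^\epsilon$. So both contributions are acceptable.

It remains to treat $k=l=0$. The solutions of $ad\equiv1\ (c_1)$, taken modulo $c_1q$, cover each matrix of $\SL_2(\Z/q\Z)$ with lower left entry $c$ exactly $c_1$ times. This is checked at each prime $p|q$, using $(a,d)$ as coordinates if $p\nmid c$ and $(a,b)$ if $p|c$. Hence
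\begin{align*}
c\,\hat\Theta(0,0)=\rho(c)\sum_{\substack{t|c\\(t,q)=1}}\frac{\mu(t)}t,\qquad \rho(c)=q^{-2}\sum_{\substack{\gamma\in\SL_2(\Z/q\Z)\\ \gamma_{21}=c}}\phi(\gamma).
\end{align*}
The function $\rho$ has period $q$, mean zero, and $|\rho|\leq1$. So the partial sums of $c\,\hat\Theta(0,0)$ over $c$ are $O(q\cL)$. The function $c^{-1}\iint G$ has total variation $\ll H^{O(1)}M_1$, and partial summation completes the proof.
\end{proof}

For two vectors $u=(u_1,u_2)$ and $v=(v_1,v_2)$ we write
\begin{align*}
y(u,v)=u_1v_2,\qquad h(u,v)=u_2v_1-u_1v_2 .
\end{align*}
Given $\mathbf z=(z_1,z_2,z_3,z_4)\in(\Z^2)^4$, an \emph{edge} is a pair $ij$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Put
\begin{align*}
y_{ij}(\gamma)=y(\gamma z_i,\gamma z_j),\qquad h_{ij}=h(z_i,z_j),\qquad \Delta(\mathbf z)=\prod_{1\leq i<j\leq4}h(z_i,z_j).
\end{align*}
Note that $h(\gamma z_i,\gamma z_j)=h_{ij}$.

\begin{lemma}\label{localmean}
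Let $p$ be a prime and let $\mathcal S$ be a nonempty set of edges. For $ij\in \mathcal S$ let $p\nmid s_{ij}(s_{ij}+h_{ij})$. Then, for an absolute constant $C_0\geq 1$,
\begin{align*}
\Bigl|\E_{\gamma\in\SL_2(\mathbb F_p)}\prod_{ij\in \mathcal S}w_{p,s_{ij}}(y_{ij}(\gamma))\Bigr|\leq \frac{C_0\,(p,\Delta(\mathbf z))}{p^2}.
\end{align*}
\end{lemma}

\begin{proof}
Fix an edge in $\mathcal S$, drop its indices, and put $u=\gamma z_i$, $v=\gamma z_j$. If $p\nmid h$, then $(u,v)$ is uniformly distributed among the $p(p^2-1)$ pairs with $h(u,v)=h$. Those with $y(u,v)=s$ are
\begin{align}\label{param}
u=(t,t'),\qquad v=\bigl((s+h)/t',\,s/t\bigr),\qquad t,t'\in\mathbb F_p^\times .
\end{align}
So the event $y=s$ has probability $1/p+O(p^{-2})$. If $p|h$, then either one of the vectors vanishes and the event is empty, or $v$ is a fixed nonzero multiple of $u$ and the probability is $1/(p+1)$. Expanding the product gives the bound $O(1/p)$ in all cases.

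Now let $p\nmid\Delta(\mathbf z)$. The case $|\mathcal S|=1$ follows from the above. For $|\mathcal S|\geq2$ it suffices to show that any two of the events hold together with probability $O(p^{-2})$. The endpoints of a second edge are $u'=Au+Bv$ and $v'=A'u+B'v$, with coefficients independent of $\gamma$. No two of the four vectors are parallel modulo $p$, so $AB'\neq0$ and $(A',B)\neq(0,0)$. On \eqref{param} we have
\begin{align*}
y(u',v')=AA'\,tt'+\frac{BB's(s+h)}{tt'}+AB's+A'B(s+h).
\end{align*}
At least one of $AA'$ and $BB'$ is nonzero. Hence $y(u',v')$ takes a given value for at most two values of $tt'$, that is, for at most $2p$ matrices.
\end{proof}

\section{From Large Moduli to Four-Cycles}
The following estimate is the core of the paper. It holds for arbitrary coefficients.

\begin{prop}[Large moduli]\label{large}
Let $M_1,M_2\geq X^{1/5}$ and $M_1M_2\leq X$. Let $\alpha$ and $\beta$ be real, supported on $(M_1,2M_1]$ and $(M_2,2M_2]$ respectively, with $|\alpha(m)|,|\beta(m)|\leq\tau(m)\cL$. If $\delta_0$ is small enough, then $f=\alpha\star\beta$ satisfies
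\begin{align*}
\sum_{0<|h|\leq H}\ \sum_{R<r\leq D^2}C_h(f;r)\ll XH^{1-1/200}\cL^{O(1)}.
\end{align*}
\end{prop}

\begin{proof}
We may assume $M_2\leq M_1$. The left side equals \eqref{weighted} with
\begin{align*}
W_h(y)=\sum_{R<r\leq D^2}\lambda(r,h)\,w_{r,s(r,h)}(y),
\end{align*}
where $\lambda(r,h)\in\{0,\pm1\}$, and $(r,s(r,h))$ is regular for $h$ whenever $\lambda(r,h)\neq0$. Put $W_h=0$ unless $0<|h|\leq H$.

Let $V_0:\R\to[0,1]$ be smooth, supported on $[1/2,4]$, and equal to $1$ on $[1,2]$. For $u,v\in\Z^2$ define
\begin{align*}
\Phi(u)=\alpha(u_1)\beta(u_2),\quad V(u)=V_0\Bigl(\frac{u_1}{M_1}\Bigr)V_0\Bigl(\frac{u_2}{M_2}\Bigr),\quad K(u,v)=V(u)V(v)W_{h(u,v)}(y(u,v)).
\end{align*}
By the crosswise pairing described in the introduction, we have to bound
\begin{align*}
\Sigma=\sum_{u,v}\Phi(u)\Phi(v)K(u,v).
\end{align*}

\emph{Step 1: Localization.} Since $\gcd(u_1,u_2)$ divides $h(u,v)$, we can regard $K$ as a matrix indexed by
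\begin{align*}
\mathcal V=\{u: V(u)\neq0,\ \gcd(u_1,u_2)\leq H\}.
\end{align*}
Split this set according to slope into the cells
\begin{align*}
\mathcal V_j=\Bigl\{u\in\mathcal V:\ j\leq\frac{M_2^2}{4H}\,\frac{u_1}{u_2}<j+1\Bigr\}.
\end{align*}
If $|h(u,v)|\leq H$, the slopes of $u$ and $v$ differ by at most $4H/M_2^2$. So $u$ and $v$ lie in the same cell or in adjacent cells. Distinct vectors with the same greatest common divisor $g$ have slopes at least $g^2/(16M_2^2)$ apart. Therefore
\begin{align}\label{cell}
|\mathcal V_j|\leq\sum_{g\leq H}(64H/g^2+1)\ll H .
\end{align}

Let $K_{j,j'}$ be the block of $K$ on $\mathcal V_j\times\mathcal V_{j'}$, and let $\Phi_j$ be the restriction of $\Phi$ to $\mathcal V_j$. We write $\|\cdot\|_{S_4}$ for the $\ell^4$ norm of the singular values. It is unitarily invariant and dominates the operator norm. Let $T_\theta$ act on $\mathcal V_j$ as multiplication by $e(j\theta)$. The matrix $\int_0^1e(i\theta)T_\theta KT_{-\theta}\,d\theta$ consists of the blocks $K_{j,j+i}$ alone, so
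\begin{align*}
\sum_j\|K_{j,j+i}\|_{S_4}^4\leq\|K\|_{S_4}^4\qquad(i=-1,0,1).
\end{align*}
By H\"older's inequality and \eqref{cell},
\begin{align}
|\Sigma|&\leq\sum_{|i|\leq1}\sum_j\|K_{j,j+i}\|_{S_4}\|\Phi_j\|_2\|\Phi_{j+i}\|_2\leq3\|K\|_{S_4}\Bigl(\sum_j\|\Phi_j\|_2^{8/3}\Bigr)^{3/4}\nonumber\\
&\ll\|K\|_{S_4}\Bigl(H^{1/3}\sum_u|\Phi(u)|^{8/3}\Bigr)^{3/4}\ll\|K\|_{S_4}H^{1/4}X^{3/4}\cL^{O(1)}.\label{holder}
\end{align}

\emph{Step 2: Orbits of cycles.} We have
\begin{align*}
\|K\|_{S_4}^4=\sum_{u,u',v,v'}K(u,v)K(u,v')K(u',v)K(u',v').
\end{align*}
Call $(u,u',v,v')\in\mathcal V^4$ a \emph{cycle} if $0<|h|\leq H$ on each of its four edges. By \eqref{cell} there are $O(XH^3)$ cycles. A cycle has $\Delta=0$ only if $u\parallel u'$ or $v\parallel v'$. There are $O(X/g^2)$ vectors with greatest common divisor $g$, and each is parallel to $O(g)$ elements of $\mathcal V$. So only $O(XH^2\cL)$ cycles have $\Delta=0$.

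Fix a smooth $\psi\geq0$ supported on $[-1,1]$ with $\sum_{k\in\Z}\psi(t+k)=1$. Given a cycle, put $g=\gcd(u_1,u_2)$ and consider the matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with first column $u/g$. The weights $\psi(d/c)$ of these matrices sum to $1$. For each one of nonzero weight, write
\begin{align*}
(u,u',v,v')=(\gamma z_1,\gamma z_2,\gamma z_3,\gamma z_4),\qquad z_1=(g,0).
\end{align*}
All six determinants among the vertices of a cycle are $O(H)$, so the second coordinates of the $z_i$ are $O(H)$. The same follows for the first coordinates, since $c\geq M_2/(2H)$, $|d|\leq c$, and $0<(\gamma z_i)_2\leq 4M_2$. So $\mathbf z$ lies in a set $\mathcal Z$ of size $O(H^7)$, and $\Delta(\mathbf z)\ll H^6$. We obtain
\begin{align*}
\|K\|_{S_4}^4=\sum_{\mathbf z\in\mathcal Z}\sum_{\gamma\in\SL_2(\Z)}G_{\mathbf z}(\gamma)\prod_{ij}W_{h_{ij}}(y_{ij}(\gamma)),\qquad G_{\mathbf z}(\gamma)=\psi(d/c)\prod_{i=1}^4V(\gamma z_i)^2,
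\end{align*}
where $ij$ runs over the four edges. For $N(\mathbf z)=\sum_\gamma G_{\mathbf z}(\gamma)$, the count of cycles gives
\begin{align}\label{cycles}
\sum_{\mathbf z}N(\mathbf z)\ll XH^3,\qquad\sum_{\Delta(\mathbf z)=0}N(\mathbf z)\ll XH^2\cL .
\end{align}

Opening the four factors $W_{h_{ij}}$ gives at most $D^8$ quadruples $\mathbf r=(r_{ij})$. With $s_{ij}=s(r_{ij},h_{ij})$, each of them contributes up to sign the function
\begin{align*}
\phi_{\mathbf z,\mathbf r}(\gamma)=\prod_{ij}w_{r_{ij},s_{ij}}(y_{ij}(\gamma)).
\end{align*}
It is bounded by $1$ and depends only on $\gamma$ modulo $q=\operatorname{lcm}(r_{ij})\leq D^8$. After substituting $b=(ad-1)/c$, the weight $G_{\mathbf z}$ meets the conditions of Lemma \ref{equi}. Moreover $M_1+M_1^{1/2}M_2\ll X^{4/5}$. The total error from that lemma is thus $\ll H^{O(1)}D^{16}X^{4/5+\epsilon}$, which is $O(X)$ for small $\delta_0$. Hence
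\begin{align}\label{mainterm}
\|K\|_{S_4}^4\ll X+\sum_{\mathbf z}N(\mathbf z)\sum_{\mathbf r}|\E\phi_{\mathbf z,\mathbf r}|.
\end{align}

\emph{Step 3: Local means.} The mean $\E\phi_{\mathbf z,\mathbf r}$ factors over the primes $p|q$. Call $p$ bad if, for some edge, $p^2|r_{ij}$ or $p|(s_{ij}(s_{ij}+h_{ij}),r_{ij})$. By regularity the product of the bad primes is at most $Q^8$. We bound their factors by $1$ and the others by Lemma \ref{localmean}. With $\Delta=\Delta(\mathbf z)$ this gives
\begin{align*}
|\E\phi_{\mathbf z,\mathbf r}|\leq Q^{16}\prod_{p|q}\frac{C_0\,(p,\Delta)}{p^2}.
\end{align*}
The radical $t$ of $q$ exceeds $R/Q$. Each $r_{ij}$ is determined by its radical and its squarefull part, so a given $t$ arises from at most $(Q\tau(t))^4$ quadruples. Therefore
\begin{align*}
\sum_{\mathbf r}|\E\phi_{\mathbf z,\mathbf r}|\leq Q^{20}\sum_{R/Q<t\leq X}\mu^2(t)\prod_{p|t}\frac{16C_0\,(p,\Delta)}{p^2}.
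\end{align*}
For $\Delta=0$ this is $\ll Q^{20}\cL^{O(1)}$. For $\Delta\neq0$ it is at most
\begin{align*}
Q^{20}(Q/R)^{1/2}\prod_p\Bigl(1+\frac{16C_0\,(p,\Delta)}{p^{3/2}}\Bigr)\ll_\epsilon Q^{21}R^{-1/2}H^\epsilon .
\end{align*}
By \eqref{cycles} and \eqref{mainterm} we get $\|K\|_{S_4}^4\ll XH^{3-1/21}Q^{21}\cL^{O(1)}$. The proposition follows from \eqref{holder}, since $\frac1{84}-\frac{21}{4000}>\frac1{200}$.
\end{proof}

\section{From Small Moduli to Character Sums}
We now specialize to the pieces of the remainder in \eqref{vaughan}. For $M_1,M_2\geq U$ with $M_1M_2\leq X$ let
\begin{align}\label{piece}
f=\alpha\star\beta,\qquad\alpha=(\mu_{>U}\star1)1_{(M_1,2M_1]},\qquad\beta=\Lambda1_{(M_2,2M_2]}.
\end{align}
Then $f(y)\ll\tau(y)\cL$. We bound \eqref{local} for this $f$ by adapting the argument of \cite{kpp}. The first lemma is well known.

\begin{lemma}\label{mellin}
Let $F$ be supported on $(Y,4Y]$ and let $0<Z\leq Y/10$. Put $T=Y/Z$ and $\widetilde F(t)=\sum_yF(y)y^{-it}$. Then
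\begin{align*}
\int_{-1/Z}^{1/Z}|\hat F(\xi)|^2d\xi\ll\frac1Y\int_\R|\widetilde F(t)|^2\min(1,T^2/t^2)\,dt .
\end{align*}
\end{lemma}

\begin{proof}
Let $S(x,x')=\sum_{x<y\leq x'}F(y)$. By Gallagher's lemma \cite[Lemma 1]{gal} the left side is $\ll Z^{-2}\int|S(x,x+Z/2)|^2dx$. Following Saffari and Vaughan \cite{sv}, write $S(x,x+Z/2)=S(x,x')-S(x+Z/2,x')$ and average over $x'\in[x+Z,x+2Z]$. This gives the bound
\begin{align*}
\ll Z^{-3}\int_{x\asymp Y}\int_0^{2Z}|S(x,x+v)|^2dv\,dx\ll \frac Y{Z^{2}}\sup_{0<\lambda\ll1/T}\int_0^\infty|S(x,e^\lambda x)|^2\frac{dx}x .
\end{align*}
By Plancherel's theorem the last integral is $\ll\int|\widetilde F(t)|^2\min(\lambda^2,t^{-2})\,dt$.
\end{proof}

\begin{lemma}\label{fourier}
Assume GRH. For $f$ as in \eqref{piece} we have
\begin{align*}
\sup_\theta\int_{-1/H}^{1/H}|\hat f(\theta+\xi)|^2d\xi\ll XH^{-1/2}\cL^{O(1)}.
\end{align*}
\end{lemma}

\begin{proof}
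Choose $q\leq H^{1/2}$ and $a$ with $|\theta-a/q|\leq1/(qH^{1/2})$. The arc then lies within $1/Z$ of $a/q$, where $Z=qH^{1/2}/2$. The support of $\beta$ contains $O(\cL)$ integers that are not coprime to $q$. By Parseval's identity they contribute $\ll M_1\cL^{O(1)}$, and we remove them. For $(m_2,q)=1$ we expand
\begin{align*}
e\Bigl(\frac{am_1m_2}q\Bigr)=\sum_{\chi\,(q)}c_\chi(m_1)\chi(m_2).
\end{align*}
The coefficients have period $q$ and satisfy $\sum_\chi|c_\chi(m_1)|^2=1$. We apply Lemma \ref{mellin} with $Y=M_1M_2$ to $F(y)=f(y)e(ay/q)$. Here $\widetilde F=\sum_\chi A_\chi B_\chi$, where
\begin{align*}
A_\chi(t)=\sum_m\alpha(m)c_\chi(m)m^{-it},\qquad B_\chi(t)=\sum_m\beta(m)\chi(m)m^{-it}.
\end{align*}
By GRH and Perron's formula on the line $\operatorname{Re}s=1/2+1/\cL$,
\begin{align*}
B_\chi(t)\ll 1_{\chi=\chi_0}\frac{M_2}{1+|t|}+M_2^{1/2}\log^3(X(2+|t|)).
\end{align*}
For the second term we use Cauchy's inequality in $\chi$ and the mean value theorem \cite[Theorem 9.1]{ik} on dyadic ranges of $t$. Its contribution is
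\begin{align*}
\ll Y^{-1}qM_2(T+M_1)\|\alpha\|_2^2\cL^{O(1)}\ll q(T+M_1)\cL^{O(1)}\ll XH^{-1/2}\cL^{O(1)}.
\end{align*}

For the first term, note that GRH gives $\sum_{k\leq y}\mu(k)\rho(k)\ll q^2y^{2/3}$ for every $\rho$ of period $q$ with $|\rho|\leq1$. Hence
\begin{align*}
\sum_{m\leq y}(\mu_{>U}\star1)(m)c_{\chi_0}(m)\ll q^2\sum_{l\leq y/U}(y/l)^{2/3}\ll HyU^{-1/3},
\end{align*}
and so $A_{\chi_0}(t)\ll(1+|t|)HM_1U^{-1/3}$. We use this for $|t|\leq H$, and the trivial bound $M_1\cL$ otherwise. The contribution is $\ll X(H^3U^{-2/3}+\cL^2/H)\ll X\cL^2/H$.
\end{proof}

\begin{cor}[Small moduli]\label{small}
Assume GRH. For $f$ as in \eqref{piece} we have
\begin{align*}
\sum_{0<|h|\leq H}\sum_{r\leq R}C_h(f;r)\ll XH^{19/20}\cL^{O(1)}.
\end{align*}
\end{cor}

\begin{proof}
Put
\begin{align*}
J_h(\theta)=\sum_yf(y)f(y+h)e(\theta y)=\int_0^1\hat f(\xi+\theta)\overline{\hat f(\xi)}e(h\xi)\,d\xi .
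\end{align*}
The Fourier coefficients of $w_{r,s}$ are bounded by $1$, so $C_h(f;r)\leq\sum_{j\,(r)}|J_h(j/r)|$. As in \cite[Proposition 3.1]{mrt}, we majorize the range $|h|\leq H$ by a function whose Fourier transform is supported on $[-1/H,1/H]$. With $P(\xi)=|\hat f(\xi+\theta)\hat f(\xi)|$ this gives
\begin{align*}
\sum_{|h|\leq H}|J_h(\theta)|^2\ll H\int_0^1P(\xi)\int_{-1/H}^{1/H}P(\xi+\xi')\,d\xi'd\xi\ll X^2H^{1/2}\cL^{O(1)},
\end{align*}
by Cauchy's inequality and Lemma \ref{fourier}. So the sum in question is $\ll R^2XH^{3/4}\cL^{O(1)}$.
\end{proof}

\section{Proof of Theorem \ref{MT}}
We first check that the model produces the expected main term.

\begin{lemma}\label{model}
Assume GRH. Let $n\in[X/2,X]$ be even, $d\leq D$, and $(a(n-a),d)=1$. Then
\begin{align*}
\sum_{\substack{x+y=n\\x\equiv a\,(d)}}\Lambda(x)\Lambda^\sharp(y)=\frac{\mathfrak S(dn)\,n}{\varphi(d)}+O\Bigl(\frac{X^{19/20}}d\Bigr).
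\end{align*}
\end{lemma}

\begin{proof}
The term $\Lambda_{\leq U}$ is negligible. For $k\leq U^2$ consider the conditions $x\equiv a\ (d)$ and $x\equiv n\ (k)$. They are incompatible if $(k,d)>1$. If $(k,n)>1$, the only prime powers satisfying them are powers of a prime dividing $k$. Otherwise they define a reduced class modulo $dk$. Put $g(k)=1_{(k,dn)=1}/\varphi(k)$. By GRH and partial summation the sum equals
\begin{align}\label{typeI}
\frac1{\varphi(d)}\int_0^n\Bigl(\sum_{k\leq U}\mu(k)g(k)\log\frac yk-\sum_{k,l\leq U}\mu(k)\Lambda(l)g(kl)\Bigr)dy+O(U^2X^{1/2+\epsilon}).
\end{align}
We have
\begin{align*}
\sum_k\frac{\mu(k)g(k)}{k^s}=\frac{P(s)}{\zeta(1+s)},\qquad P(s)=\prod_p\frac{1-g(p)p^{-s}}{1-p^{-1-s}}.
\end{align*}
For $\operatorname{Re}s\geq-2/5$ the product converges absolutely and is $O(X^\epsilon)$, and $P(0)=\mathfrak S(dn)$. By Perron's formula and the Riemann Hypothesis,
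\begin{align*}
\sum_{k\leq U}\mu(k)g(k)\ll X^\epsilon U^{-1/3},\qquad-\sum_{k\leq U}\mu(k)g(k)\log k=\mathfrak S(dn)+O(X^\epsilon U^{-1/3}).
\end{align*}
Let $l$ be a power of a prime $p\nmid dn$. For squarefree $k$ we have $g(kl)=g(l)g_p(k)$, where $g_p$ is obtained from $g$ by changing its value at $p$ to $1/p$. The first estimate holds for $g_p$ as well, so the double sum in \eqref{typeI} is $O(X^{\epsilon}U^{-1/3}\cL)$. The lemma follows since $U=X^{1/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Put $H_0=\min(H,X^{\delta_0})$ and cover $[X-H,X]$ by $O(H/H_0)$ subintervals $I$ of length $H_0$. If $(a(n-a),d)>1$, then $E(n;d,a)\ll\cL^3$. For the other classes we apply \eqref{vaughan} to $\Lambda(y)$. By Lemma \ref{model} the model cancels the main term, with an error $O(X^{19/20}\cL)$ in $\mathcal E(n)$.

On $[1,X]$ the remainder is a sum of $O(\cL^2)$ functions of the form \eqref{piece}. To each we apply Proposition \ref{disp} with $F=\Lambda1_{[1,X]}$, $b=n-a$, and $H_0$ in place of $H$. By Proposition \ref{large} and Corollary \ref{small},
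\begin{align*}
S^2\ll X^2H_0^2\bigl(H_0^{-1/4000}+H_0^{1/1000-1/200}\bigr)\cL^{O(1)}.
\end{align*}
Summing over $I$ gives
\begin{align*}
\sum_{\substack{n\in[X-H,X]\\2|n}}\mathcal E(n)\ll HX^{19/20}\cL+XHH_0^{-1/8000}\cL^{O(1)}.
\end{align*}
As $H_0\geq H^{\delta_0}$, the theorem holds with $\delta=\delta_0/8000$.
\end{proof}

\section{Proof of Theorems \ref{twin} and \ref{cluster}}
Call a class $a$ modulo $d$ \emph{admissible} for $n$ if $(a(n-a),d)=1$, and let $\varphi_n(d)$ be the number of such classes. For even $n$ we have $\mathfrak S(dn)/\varphi(d)=\mathfrak S(n)/\varphi_n(d)$. So the main term spreads $\mathfrak S(n)n$ evenly over the admissible classes. By the trivial bound $E(n;d,a)\ll X\cL^2/d$ and Cauchy's inequality, for fixed $j\geq 1$,
\begin{align}\label{divisor}
\sum_{d\leq D}\tau(d)^j\max_a|E(n;d,a)|\ll_j\bigl(X\cL^{4^j+2}\,\mathcal E(n)\bigr)^{1/2}.
\end{align}

\begin{proof}[Proof of Theorem \ref{twin}]
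By Theorem \ref{MT} we may assume $\mathcal E(n)\leq X\cL^{-12}$. We sift the numbers $(x+2)(n-x+2)$, weighted by $\Lambda(x)\Lambda(n-x)$, by the primes below $z=D^{1/5}=X^{1/500}$. The density $g(p)$ is the proportion of admissible classes modulo $p$ on which this product vanishes. As $n\equiv4\bmod6$, we have $g(2)=g(3)=0$, and $g(p)\leq2/(p-2)$ for $p\geq5$. So the sieve has dimension $2$, uniformly in $n$.

The lower bound function of the two-dimensional beta sieve is positive once $\log D/\log z$ exceeds $\beta(2)=4.83\ldots$, see \cite[Theorem 11.13]{cribro}. Hence the main term of the sieve is
\begin{align*}
\gg\mathfrak S(n)\,n\prod_{p<z}(1-g(p))\gg X\cL^{-2}.
\end{align*}
At most $\tau(d)$ classes are involved for each squarefree $d$, so by \eqref{divisor} the remainder is $O(X\cL^{-3})$. Proper prime powers are negligible. Thus $n=p_1+p_2$, where the numbers $p_i+2\leq X$ have no prime factor below $X^{1/500}$.
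\end{proof}

For Theorem \ref{cluster} we use the Maynard--Tao sieve. Put
\begin{align*}
Y=X^{1/500},\qquad w_0=\log\log\log X,\qquad W=\prod_{p\leq w_0}p,\qquad\mathcal B=\frac{\varphi(W)}W\log Y .
\end{align*}
The next lemma is the computation of \cite[Lemma 4.1]{polymath}, in a form that tolerates a large discriminant.

\begin{lemma}\label{selberg}
Let $G:\R^k\to\R$ be a fixed smooth function of compact support. For primes $p>w_0$ let $A_p\subset\{1,\dots,k\}$ be independent random sets with
\begin{align*}
\mathbb P(A_p=\{l\})=\frac1p+O(\kappa_p),\qquad\mathbb P(|A_p|\geq2)=O(\kappa_p),
\end{align*}
where $\kappa_p\geq p^{-2}$ and $\sum_{p>w_0}\kappa_p=o(1)$. Let $d_l$ run over the products of primes $p>w_0$ with $l\in A_p$. Then
\begin{align*}
\E\Bigl(\sum_{d_1,\dots,d_k}G\Bigl(\frac{\log d_1}{\log Y},\dots,\frac{\log d_k}{\log Y}\Bigr)\prod_l\mu(d_l)\Bigr)^2=\mathcal B^{-k}\Bigl(\int_{[0,\infty)^k}(\partial_1\cdots\partial_kG)^2+o(1)\Bigr).
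\end{align*}
\end{lemma}

\begin{proof}
Write $G(t)=\int g(\xi)\exp(-\sum_lt_l(1+i\xi_l))\,d\xi$ with a Schwartz function $g$, and put $s_l=(1+i\xi_l)/\log Y$. The expectation equals
\begin{align*}
\iint g(\xi)g(\xi')\prod_{p>w_0}\E\prod_{l\in A_p}(1-p^{-s_l})(1-p^{-s_l'})\,d\xi\,d\xi' .
\end{align*}
The factor at $p$ is $1-p^{-1}\sum_l(p^{-s_l}+p^{-s_l'}-p^{-s_l-s_l'})+O(\kappa_p)$. Let $\zeta_W$ denote $\zeta$ without the Euler factors at $p|W$. The product over $p$ is then, uniformly,
\begin{align*}
(1+o(1))\prod_l\frac{\zeta_W(1+s_l+s_l')}{\zeta_W(1+s_l)\zeta_W(1+s_l')}.
\end{align*}
This is $O(\cL^{3k})$, so we may restrict to $|\xi|,|\xi'|\leq\cL^{1/2}$. There the $l$-th quotient is asymptotic to $\mathcal B^{-1}(1+i\xi_l)(1+i\xi_l')/(2+i\xi_l+i\xi_l')$. We write the reciprocal of the last denominator as $\int_0^\infty\exp(-t_l(2+i\xi_l+i\xi_l'))\,dt_l$, and integrate over $\xi$ and $\xi'$ to obtain the lemma.
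\end{proof}

\begin{proof}[Proof of Theorem \ref{cluster}]
Let $k$ be large in terms of $m$ and $\eta$. By the construction of Maynard \cite[Proposition 4.3]{maynard} and smoothing, there is a symmetric smooth $\Psi\neq0$, compactly supported in $\{t_l>0,\ \sum t_l<1\}$, for which
\begin{align*}
I=\int\Psi^2,\qquad J=\int\Bigl(\int\Psi\,dt_1\Bigr)^2dt_2\cdots dt_k\qquad\text{satisfy}\qquad\frac{kJ}I\geq\frac{\log k}2 .
\end{align*}
Choose $G$ as in Lemma \ref{selberg} with $G(t)=\int_{t_1}^\infty\cdots\int_{t_k}^\infty\Psi$ on $[0,\infty)^k$. Put $h_l=l\prod_{p\leq2k}p$, $B=h_k$, and
\begin{align*}
\nu(x)=\Bigl(\sum_{d_l|x+h_l}G\Bigl(\frac{\log d_1}{\log Y},\dots,\frac{\log d_k}{\log Y}\Bigr)\prod_l\mu(d_l)\Bigr)^2 .
\end{align*}
For even $n\in[X-H,X-2B]$ write $n_{ij}=n+h_i+h_j$ and $\Delta_n=\prod_{i,j}n_{ij}$. Call $n$ good if
\begin{align*}
\max_{i,j}\mathcal E(n_{ij})\leq XH^{-\delta/2}\qquad\text{and}\qquad\sum_{p|\Delta_n,\ p>w_0}\frac1p\leq w_0^{-1/2}.
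\end{align*}
The last sum has mean $O_k(1/w_0+\cL/H)$ over $n$. Together with Theorem \ref{MT}, this shows that all but $o(H)$ of these $n$ are good if $A$ is large.

Fix a good $n$. There is a class $b$ modulo $W$ on which the $2k$ forms $x+h_i$ and $n-x+h_j$ are all coprime to $W$. Indeed, for $p\leq2k$ only the classes $0$ and $n$ are excluded, and for larger $p$ at most $2k$ classes are. Let $\vartheta$ be the restriction of $\Lambda$ to the primes, and define
\begin{align*}
S_{ij}=\sum_{\substack{0<x<n\\x\equiv b\,(W)}}\nu(x)\nu(n-x)\,\vartheta(x+h_i)\vartheta(n-x+h_j).
\end{align*}
Define $S_i$ and $S_j'$ in the same way, keeping only the first or only the second factor $\vartheta$.

In $S_{ij}$ we may set the divisors belonging to the two prime forms equal to $1$, and then replace $\vartheta$ by $\Lambda$. This costs $O(X^{1/2+\epsilon})$. Expanding the weights produces residue classes to moduli at most $WY^4\leq D$, and each modulus $d$ occurs at most $\tau(d)^{4k}$ times. By \eqref{divisor} for $n_{ij}$, the errors sum to $O(X\cL^{-2k-1})$ if $A$ is large.

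The main term is $n_{ij}\mathfrak S(n_{ij})/\varphi_{n_{ij}}(W)\sim nW/\varphi(W)^2$ times an expectation as in Lemma \ref{selberg}, in $2k-2$ variables. Here $A_p$ is the set of remaining forms that vanish at a random admissible class modulo $p$, and $\kappa_p=(p,\Delta_n)/p^2$. We treat $S_i$ and $S_j'$ likewise, using the prime number theorem in progressions under GRH. With $\mathcal N=n\mathcal B^{-2k}/W$ the result is
\begin{align}\label{asymp}
S_{ij}\sim\mathcal NJ^2(\log Y)^2,\qquad S_i\sim S_j'\sim\mathcal NIJ\log Y .
\end{align}

Let $\mathcal I(n)$ be the set of pairs $(i,j)$ for which $n_{ij}$ is not a sum of two $(m,B)$-clustered primes. Suppose that $x+h_i$ and $n-x+h_j$ are both prime for some $(i,j)\in\mathcal I(n)$. Then one of the tuples $(x+h_l)_l$ and $(n-x+h_l)_l$ contains fewer than $m$ primes. It follows that
\begin{align*}
\sum_{(i,j)\in\mathcal I(n)}S_{ij}\leq m\cL\Bigl(\sum_iS_i+\sum_jS_j'\Bigr).
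\end{align*}
By \eqref{asymp} and the choice of $k$,
\begin{align*}
\frac{|\mathcal I(n)|}{k^2}\leq(1000+o(1))\frac{mI}{kJ}\leq\frac\eta2 .
\end{align*}
Finally we sum over the even $n\in[X-H,X-2B]$. Apart from $O(B)$ values near the endpoints, every exceptional even number in $[X-H,X]$ is counted $k^2$ times in $\sum_n|\mathcal I(n)|$. So there are at most $\eta H/2+o(H)$ of them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akeno} M. Akeno, \emph{On the level of distribution of Goldbach primes and its applications}, arXiv:2606.29559.
\bibitem{rh} \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, expository account, arXiv:2612.09198.
\bibitem{bm} B. Barak and A. Moitra, \emph{Noisy tensor completion via the sum-of-squares hierarchy}, Proceedings of COLT 2016.
\bibitem{cgw} F. R. K. Chung, R. L. Graham, and R. M. Wilson, \emph{Quasi-random graphs}, Combinatorica 9 (1989).
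\bibitem{cribro} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.
\bibitem{gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970).
\bibitem{grimmelt} L. Grimmelt, \emph{Goldbach numbers in short intervals}, arXiv preprint, 2019.
\bibitem{gm} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of the divisor function via discrete averages of $\SL_2(\R)$ Poincar\'e series}, preprint, 2024.
\bibitem{gt} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with two Chen primes}, preprint, 2025.
\bibitem{harman} G. Harman, \emph{Prime-Detecting Sieves}, Princeton Univ. Press, 2007.
\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{kpp} J. Kaczorowski, A. Perelli, and J. Pintz, \emph{A note on the exceptional set for Goldbach's problem in short intervals}, Monatsh. Math. 116 (1993); corrigendum, ibid. 119 (1995).
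\bibitem{matomaki} K. Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory 129 (2009).
\bibitem{mrt} K. Matom\"aki, M. Radziwi{\l}{\l}, and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. London Math. Soc. 118 (2019).
\bibitem{ms} K. Matom\"aki and X. Shao, \emph{Vinogradov's three primes theorem with almost twin primes}, Compos. Math. 153 (2017).
\bibitem{maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015).
\bibitem{pintz} J. Pintz, \emph{On Goldbach numbers in short intervals}, arXiv:2612.46954.
\bibitem{polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014). Numbering as in the arXiv version.
\bibitem{sv} B. Saffari and R. C. Vaughan, \emph{On the fractional parts of $x/n$ and related sequences. II}, Ann. Inst. Fourier 27 (1977).
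\bibitem{shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).
\bibitem{tolev} D. I. Tolev, \emph{Additive problems with prime numbers of special type}, Acta Arith. 96 (2000).
\end{thebibliography}

\end{document}
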